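# Designing Network Experiments for Wald Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under neighborhood interference, the Conflict Graph Design estimates an average causal contrast with variance of order $\lambda/n$, where $\lambda$ is the largest eigenvalue of a graph recording which units cannot be observed together. Its estimator need not be asymptotically normal, and Wald intervals have so far required a restriction on the maximum degree. We remove that restriction. Sampling high-degree units slightly less often preserves the rate and yields a normal limit and valid Wald intervals on every sequence of networks with $\lambda=o(n)$. In the worst case over networks, neither this condition nor the order of the interval length can be improved. We also give a necessary and sufficient condition for normality under the original design, whose sharp threshold is $\lambda=o(n^{1/3})$. The main tool is a third-moment Berry–Esseen inequality whose constant does not depend on the network.

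**JEL Codes:** C12, C21, C93

**Keywords:** causal inference, experimental design, network interference, Stein's method

## 1 Introduction

Experiments on networks are used to measure the spillovers of cash transfers (Haushofer and Shapiro, 2016), school programs (Paluck, Shepherd, and Aronow, 2016), and marketing campaigns (Aral and Walker, 2011). Their estimands compare a unit's outcomes under two treatment configurations of its neighborhood. Since neighborhoods overlap, giving one unit a configuration of interest can make this impossible for many others. The difficulty is greatest when the network has hubs, as social networks often do.

Kandiros, Pipis, Daskalakis, and Harshaw (2024), henceforth KPDH, encode these incompatibilities in a *conflict graph*. Their Conflict Graph Design and unbiased estimator have variance $O(\lambda/n)$, where $\lambda$ is the largest eigenvalue of that graph. Estimation is therefore consistent whenever $\lambda=o(n)$. Their Wald intervals need an additional growth restriction on the maximum degree, and they show that a standard normal limit can fail when $\lambda\asymp\sqrt n$. This leaves two questions. First, on which networks is their estimator asymptotically normal? Second, does any design support Wald inference at their rate under the sole network condition $\lambda=o(n)$?

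We answer both. Their estimator is asymptotically normal if and only if the network satisfies a Lindeberg condition on the number of units that each unit can displace. The condition always holds when $\lambda=o(n^{1/3})$ or the maximum degree is $o(n^{2/3})$, and both exponents are sharp. Dividing the sampling probability of each hub by a logarithmic factor removes the obstruction on every network. The resulting intervals have length of order $\sqrt{\lambda/n}$ and are valid whenever $\lambda=o(n)$, given slightly more than two moments. For bounded outcomes, a second design has normal approximation error and undercoverage $O(\sqrt{\lambda/n})$.

The usual route to normality under interference is a central limit theorem for dependency graphs (e.g. Aronow and Samii, 2017; see Cai, Shao, and Zhang, 2026, for recent bounds). That route treats two units as fully dependent when they share a neighbor, however rarely the neighbor is sampled. We instead measure the effect of changing one sampling decision at a time, as in Chatterjee (2008). Kolmogorov bounds of this kind typically involve fourth or higher moments (Lachièze-Rey and Peccati, 2017; Eichelsbacher et al., 2023), which hubs make too large. We obtain a third-moment bound by combining a monotonicity argument of Shao and Zhang (2019) with a recursion in the spirit of Bolthausen (1984).

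Kandiros, Harshaw, and Sävje (2026) and Karwa and Airoldi (2026) study minimax estimation risk in this setting, whereas our subject is the sampling distribution. Karwa and Airoldi (2018) and Cai, Zhang, and Airoldi (2023) propose earlier designs based on independent sets. Li and Wager (2022) and Park and Wager (2026) obtain normal limits on dense networks. They assume a graphon model or a graph limit and study effects that average over the treatments of other units. We fix the neighborhood configurations and impose no model on the network.

## 2 Setup

There are $n$ units connected by an observed network. Let $\mathcal N_i$ consist of unit $i$ and its neighbors. Each unit has a non-random potential outcome $Y_i(\mathbf x)$ for every treatment vector $\mathbf x\in\{0,1\}^n$. A design is a distribution for the realized vector $\mathbf X$, and we observe $Y_i=Y_i(\mathbf X)$. The next assumption is maintained throughout.

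**Assumption 1** (Interference). $Y_i(\mathbf x)$ depends on $\mathbf x$ only through $(x_j)_{j\in\mathcal N_i}$.

### 2.1 Causal Estimand

For each unit, the analyst specifies two distinct configurations $t_{i1},t_{i0}\in\{0,1\}^{\mathcal N_i}$. Write $Y_i(1),Y_i(0)$ for the corresponding outcomes. The estimand is
$$\theta_0=\frac1n\sum_{i=1}^n\tau_i,\qquad \tau_i=Y_i(1)-Y_i(0).$$

Following KPDH, units $i$ and $j$ *conflict* if $t_{ie}$ and $t_{je'}$ disagree somewhere on $\mathcal N_i\cap\mathcal N_j$ for some $e,e'$. Let $A_{ij}$ indicate a conflict, so that $A_{ii}=1$.

For the *direct effect*, $t_{i1}$ treats only $i$, $t_{i0}$ treats no one, and neighbors conflict. For the *global effect*, $t_{i1}$ instead treats all of $\mathcal N_i$, and units within distance two conflict.

Let $d_i=\sum_jA_{ij}$, $d_{\max}=\max_id_i$, and $\bar d=(n^{-1}\sum_id_i^2)^{1/2}$. Let $\lambda$ be the largest eigenvalue of $\mathbf A$, which is also its operator norm. Then
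$$\frac1n\sum_id_i\le\bar d\le\lambda\le\Big(\sum_id_i\Big)^{1/2}\quad\text{and}\quad\sqrt{d_{\max}}\le\lambda\le d_{\max}.\tag{1}$$
Thus $\lambda=o(n)$ says exactly that the fraction of conflicting pairs vanishes.

### 2.2 Design

We thin a random set of proposals by priority. This resembles the type II process of Matérn (1960), except that priorities are fixed in advance. Choose probabilities $p_i>0$ and a ranking of the units. Among the units conflicting with $i$, let $B_i$ be those ranked before $i$ and $L_i$ those ranked later.

Draw independent $\xi_i\in\{1,0,*\}$ with probabilities $p_i/2$, $p_i/2$, and $1-p_i$. Unit $i$ *proposes* if $\xi_i\ne*$. The selected units are
$$\mathcal M=\{i:\xi_i\neq*\ \text{ and }\ \xi_k=*\text{ for all }k\in B_i\}.$$
No two selected units conflict. We may therefore give each $i\in\mathcal M$ the configuration $t_{i\xi_i}$ and set all remaining treatments to zero.

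**Assumption 2** (Design). For some $\kappa\in(0,1/2]$,

(a) the matrix $\mathbf Q$ with entries $\sqrt{p_i}A_{ij}\sqrt{p_j}$ has operator norm at most $\kappa$, and

(b) $p_i+\sum_{k\in B_i}p_k\le\kappa$ for all $i$.

Given (a), a ranking satisfying (b) always exists, by a weighted version of an argument of KPDH. On each connected component take a positive Perron eigenvector $v$ of $\mathbf Q$, and set $u_i=v_i/\sqrt{p_i}$. Then $\sum_kA_{ik}p_ku_k\le\kappa u_i$, so ranking by decreasing $u_i$ gives (b). Lowering the $p_i$ preserves both conditions.

**Example 1** (Undamped design). Take $p_i=\kappa/\lambda$ and any ranking with $|B_i|\le\lambda-1$ for all $i$. This is the Conflict Graph Design, with $\kappa$ as its tuning constant.

**Example 2** (Damped design). Keep that ranking, and take
$$p_i=\frac{\kappa}{\lambda\log(e+d_i/\lambda)}.$$

**Example 3** (Degree design). Take $p_i=\kappa/\max\{d_i,\bar d\}$ and rank by decreasing degree. Apart from the floor $\bar d$, this is one round of an algorithm of Luby (1986). Part (a) holds because the matrix with entries $A_{ij}/\sqrt{d_id_j}$ has norm one. Part (b) holds because its left side is at most $d_ip_i$.

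### 2.3 Estimators

The selection probability is $\rho_i=p_i\prod_{k\in B_i}(1-p_k)$, which lies in $[p_i/2,p_i]$. We use the modified Horvitz–Thompson estimator of KPDH,
$$\hat\theta=\frac1n\sum_{i=1}^nZ_i,\qquad Z_i=\frac{2Y_i\,\mathbf 1\{i\in\mathcal M\}}{\rho_i}\big(\mathbf 1\{\xi_i=1\}-\mathbf 1\{\xi_i=0\}\big),$$
which is unbiased for $\theta_0$. Our variance estimator is
$$\hat\sigma^2=\frac{(1+\kappa)^2}{n^2}\sum_{i=1}^nZ_i^2.$$
It needs no joint selection probabilities, since the factor $(1+\kappa)^2$ covers all covariances.

## 3 Asymptotic Theory

The network, the configurations, and the outcomes may all change arbitrarily with $n$. Define
$$y_i=\big(2Y_i(1)^2+2Y_i(0)^2\big)^{1/2},\qquad\sigma_n^2=\operatorname{Var}(\hat\theta),\qquad s_n=n\sigma_n.$$
We suppose the $y_i$ are not all zero, which implies $\sigma_n>0$ by Lemma B.1. The letter $C$ denotes universal constants, and $\Phi$ is the standard normal distribution function.

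**Assumption 3** (Moments). There are constants $q>2$ and $0<\underline y\le\bar y<\infty$ such that $n^{-1}\sum_iy_i^q\le\bar y^q$ and $n^{-1}\sum_iy_i^2\ge\underline y^2$ for all $n$.

The lower bound only prevents the outcomes from vanishing. We will not need to assume that the variance is non-degenerate.

### 3.1 Normal Approximation

A proposal by unit $i$ can add its own weighted outcome to the sum, and it displaces the units in $L_i$. Accordingly, define its *influence* and the associated Lyapunov ratio by
$$a_i=\frac{y_i}{p_i}+\sum_{j\in L_i}y_j,\qquad \ell_n=\frac1{s_n^3}\sum_{i=1}^np_ia_i^3.$$

**Theorem 1.** *Under Assumption 2, for every network and every $n$,*
$$\sup_z\Big|\mathbf P\Big(\frac{\hat\theta-\theta_0}{\sigma_n}\le z\Big)-\Phi(z)\Big|\le C\ell_n.$$
*Moreover, $(\hat\theta-\theta_0)/\sigma_n\xrightarrow{d}N(0,1)$ if*
$$\frac1{s_n^2}\sum_{i=1}^np_ia_i^2\,\mathbf 1\{a_i>\varepsilon s_n\}\to0\quad\text{for every }\varepsilon>0.\tag{2}$$

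These have the form of the classical Berry–Esseen and Lindeberg theorems for independent jumps of size $a_i$ occurring with probability $p_i$. Dependence introduces no further factor.

**Remark 1.** Take the undamped design on a $d$-regular conflict graph, with outcomes of order one. The dependency graph of the $Z_i$ can have degree of order $d^2$, while $\mathbf E|Z_i|^3\asymp d^2$ and $s_n^2\asymp nd$. The third-moment term in the standard bound (Ross, 2011, Theorem 3.6) is then of order $d^{9/2}/\sqrt n$, which vanishes only if $d=o(n^{1/9})$. In contrast, $\ell_n\asymp\sqrt{d/n}$.

The next theorem shows that the design can enforce (2) however unequal the degrees are.

**Theorem 2.** *Fix $\kappa\in(0,1/2]$, and suppose Assumption 3 holds and $\lambda=o(n)$.*

*(a) Under the damped design, $\sigma_n^2\asymp\lambda/n$ and (2) holds. Hence $(\hat\theta-\theta_0)/\sigma_n\xrightarrow{d}N(0,1)$.*

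*(b) Under the degree design, if $\max_iy_i\le\bar y$, then $\sigma_n^2\asymp\bar d/n$, (2) holds, and*
$$\ell_n\le128\,(\bar y/\underline y)^3\sqrt{\bar d/(\kappa n)}.$$

Both parts allow a unit to conflict with the entire population. Since $\bar d\le\lambda$, the error in (b) is $O(\sqrt{\lambda/n})$.

### 3.2 Necessity of Damping

Without damping, a few hubs can contribute a fixed share of the variance through rare, large jumps. KPDH identify this mechanism in their counterexample. We show that it is the only obstruction and determine exactly when it occurs.

**Theorem 3.** *Fix $\kappa\in(0,1/2]$ and suppose $\lambda=o(n)$. Under the undamped design, $(\hat\theta-\theta_0)/\sigma_n\xrightarrow{d}N(0,1)$ for all outcomes satisfying Assumption 3 if and only if*
$$\frac1{n\lambda^2}\sum_{i=1}^n|L_i|^2\,\mathbf 1\{|L_i|>\varepsilon\sqrt{n\lambda}\}\to0\quad\text{for every }\varepsilon>0.\tag{3}$$
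*Under Assumption 3, condition (3) also implies (2).*

Condition (3) holds if $d_{\max}=o(\sqrt{n\lambda})$. By (1), it is enough that $\lambda=o(n^{1/3})$ or $d_{\max}=o(n^{2/3})$. In neither case can $o$ be replaced by $O$.

**Example 4.** Consider the direct effect on $m$ disjoint stars with $m^2$ leaves each. Then $n\sim m^3$, $\lambda=m+1$, and $d_{\max}=m^2+1$. Any admissible ranking gives each hub $|L_i|\ge m^2-m$, so (3) fails.

To see the consequence, rank the hubs first and let $Y_i(1)=-Y_i(0)=1/2$. The number of proposing hubs converges in distribution to $N\sim\text{Poisson}(\kappa)$. Given that number, the count of selected leaves is binomial, so
$$n(\hat\theta-\theta_0)/m^2\xrightarrow{d}\kappa-N+\kappa^{-1/2}\mathcal Z$$
for an independent standard normal $\mathcal Z$. This limit has a heavier tail than any normal law. Inflating the true standard error by a fixed factor therefore still leads to undercoverage at sufficiently high confidence levels.

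### 3.3 Minimax Rate

No design and interval can improve on the order $\sqrt{\lambda/n}$ over all networks with a given $\lambda$.

**Theorem 4.** *Let $\lambda\ge2$ divide $n$, let $\alpha<1/2$, and consider the direct effect on $n/\lambda$ disjoint cliques of size $\lambda$. Let $\mathcal Y$ be the set of potential outcomes with values in $[-1,1]$ that satisfy Assumption 1 and $Y_i(0)=1$ for all $i$. For any design and any interval with coverage at least $1-\alpha$ throughout $\mathcal Y$,*
$$\sup_{\mathcal Y}\mathbf E[\text{length}]\ge\frac{(1-2\alpha)^2}{8\pi}\sqrt{\frac\lambda n}.$$

In particular, $\lambda=o(n)$ is the weakest condition on $\lambda$ that guarantees shrinking intervals. The proof is a standard two-point argument, and Kandiros, Harshaw, and Sävje (2026) give related lower bounds for estimation risk. The statement concerns the worst network. Particular networks may admit shorter intervals.

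### 3.4 Variance

Let $\text{CI}=\hat\theta\pm\Phi^{-1}(1-\alpha/2)\,\hat\sigma$.

**Theorem 5.** *Under Assumption 2,*
$$\sigma_n^2\le\mathbf E[\hat\sigma^2]\le\frac{(1+\kappa)^2}{1-\kappa-\kappa^2}\,\sigma_n^2\qquad\text{and}\qquad\mathbf P(\theta_0\in\text{CI})\ge1-\alpha-C\kappa^{-2}\ell_n.$$
*If (2) holds, then $\hat\sigma^2/\mathbf E[\hat\sigma^2]\xrightarrow{p}1$ and $\liminf_n\mathbf P(\theta_0\in\text{CI})\ge1-\alpha$. If in addition $\kappa\to0$, the coverage converges to $1-\alpha$.*

Together, Theorems 2(a) and 5 give asymptotically valid Wald intervals with length of order $\sqrt{\lambda/n}$ on every sequence of networks with $\lambda=o(n)$.

## 4 Practical Implementation

The analyst makes three choices. The first is the design. The degree design needs only the degrees of the conflict graph and suits binary or otherwise bounded outcomes. The damped design needs a leading eigenvector but tolerates heavy tails. Neither requires knowledge of $q$, $\underline y$, or $\bar y$.

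The second is $\kappa$. The variance is proportional to $1/\kappa$ up to bounded factors, while smaller values make $\hat\sigma$ less conservative. By Theorem 5, $\hat\sigma/\sigma_n$ is asymptotically at most $3$, $1.51$, and $1.17$ for $\kappa=1/2$, $1/4$, and $1/10$.

The third is centering. Subtracting a pre-experiment prediction from each unit's outcome leaves $\theta_0$ unchanged. All results then apply with $y_i$ computed from the residuals.

## 5 Conclusion

Hubs need not prevent Wald inference in network experiments. The Conflict Graph Design can lose its normal limit once $\lambda$ reaches order $n^{1/3}$, and a Lindeberg condition describes exactly when it does. Damping the hubs restores normality on the whole range $\lambda=o(n)$ at the same rate of convergence. With fixed $\kappa$, the intervals may be conservative by a constant factor. Their length has the optimal order in the worst case over networks.

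## Appendix A. Proofs of Main Results

Throughout, $S_n^2=\sum_iy_i^2/\rho_i$. Lemma B.1 gives
$$\tfrac14S_n^2\le s_n^2\le\tfrac74S_n^2\quad\text{and}\quad\sum_ip_ia_i^2\le9s_n^2.\tag{A.1}$$

### A.1 Theorem 1

**Berry–Esseen bound.** We write $F=\sum_iZ_i$ as a thinned sum in the sense of Definition B.1. Take independent Bernoulli variables $R_{i1},R_{i0}$ with means $p_i/2$ and $p_i/(2-p_i)\le2p_i/3$. Set $\xi_i=1$ if $R_{i1}=1$, set $\xi_i=0$ if $(R_{i1},R_{i0})=(0,1)$, and set $\xi_i=*$ otherwise. This gives the required law. Order the variables by the rank of the unit, with $R_{i1}$ before $R_{i0}$. Then
$$Z_i=\frac2{\rho_i}\Big(Y_i(1)R_{i1}-Y_i(0)R_{i0}(1-R_{i1})\Big)\prod_{k\in B_i}(1-R_{k1})(1-R_{k0}).$$

This is a sum of two terms, with coefficients at most $2|Y_i(1)|$ and $3|Y_i(0)|$ in absolute value. In each term, the blockers have total probability at most $7\kappa/6\le1$. Since $|Y_i(1)|+|Y_i(0)|\le y_i$, the influence of $R_{ie}$ in the sense of Definition B.1 is at most
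$$4y_i/p_i+3y_i+3\sum_{j\in L_i}y_j\le6a_i.$$
Lemma B.4 gives the bound.

**Lindeberg condition.** Choose $\varepsilon_n\to0$ slowly enough that (2) holds with $\varepsilon=\varepsilon_n$. Apply Lemma B.5 with threshold $6\varepsilon_ns_n$. It gives a thinned sum $F'$ with the same mean as $F$ and $\mathbf E(F-F')^2=o(s_n^2)$, so $\operatorname{Var}(F')\sim s_n^2$. The influences of $F'$ are at most $6\varepsilon_ns_n$ and at most those of $F$. By (A.1), the bound in Lemma B.4 for $F'$ is $O(\varepsilon_n)$. Slutsky's theorem completes the proof. ∎

### A.2 Theorem 2

**Part (a).** Apply Lemma B.2 with $h_i=\log(e+d_i/\lambda)$. If $|L_i|>\varepsilon\sqrt{n\lambda}$, then $h_i\ge\log(e+\varepsilon\sqrt{n/\lambda})$, which diverges. Also $\sum_i|L_i|^2\le n\lambda^2$ by (1). Hence (B.1) holds.

**Part (b).** Let $w_i=\max\{d_i,\bar d\}$, so that $\sum_iw_i\le2n\bar d$ and $\sum_iw_i^2\le2n\bar d^2$. Then
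$$\underline y^2n\bar d/\kappa\le S_n^2\le4\bar y^2n\bar d/\kappa,$$
which gives the order of the variance. Since $a_i\le2\bar yw_i/\kappa$, we have $\sum_ip_ia_i^3\le16\bar y^3n\bar d^2/\kappa^2$. Dividing by $s_n^3\ge S_n^3/8$ bounds $\ell_n$. Finally, the left side of (2) is at most $\ell_n/\varepsilon$. ∎

### A.3 Theorem 3

Sufficiency follows from Lemma B.2 with $h_i=1$ and Theorem 1.

For necessity, let $Y_i(1)=-Y_i(0)=1/2$, $p=\kappa/\lambda$, and $R_i=\mathbf 1\{\xi_i\ne*\}$. Then
$$F=\sum_iZ_i=\sum_i\rho_i^{-1}R_i\prod_{k\in B_i}(1-R_k),\qquad s_n^2\asymp n\lambda.$$
If (3) fails, there are $\varepsilon,c>0$ and a subsequence along which the set $K=\{k:|L_k|>\varepsilon\sqrt{n\lambda}\}$ satisfies $\sum_{k\in K}|L_k|^2\ge cn\lambda^2$. Work along this subsequence, and define
$$W=\frac{F-\mathbf EF}{s_n},\qquad U=\mathbf E[W\mid R_k,\,k\in K],\qquad V=\mathbf E[W\mid R_k,\,k\notin K].$$
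The variables $U$ and $V$ are independent. Let $D_kF$ be the change in $F$ when $R_k$ is switched from 0 to 1.

**Step 1.** We show that $\mathbf E(W-U-V)^2\to0$. Expand $F$ in the orthogonal basis of products $\prod_{k\in I}(R_k-p)$. The remainder consists of the sets $I$ that meet both $K$ and its complement, so
$$s_n^2\,\mathbf E(W-U-V)^2\le p^2\sum_{k\in K}\sum_{l\notin K}\mathbf E(D_kD_lF)^2.$$

Let $m_{kl}=|L_k\cap L_l|$. Since $|D_kD_lF|\le2p^{-1}(A_{kl}+\sum_{j\in L_k\cap L_l}R_j)$,
$$p^2\,\mathbf E(D_kD_lF)^2\le8(A_{kl}+p^2m_{kl}^2+pm_{kl}).$$
Now $\sum_lm_{kl}^2\le\sum_l(\mathbf A^2)_{kl}^2\le\lambda^2d_k$, and $\sum_lm_{kl}=\sum_{j\in L_k}|B_j|\le\lambda d_k$. Therefore
$$s_n^2\,\mathbf E(W-U-V)^2\le14\sum_{k\in K}d_k\le\frac{14\sum_kd_k^2}{\varepsilon\sqrt{n\lambda}}\le\frac{14}\varepsilon\,n\lambda\sqrt{\lambda/n}=o(s_n^2).$$

**Step 2.** We show that $U$ has a non-vanishing variance and a non-vanishing atom. We have $\mathbf E[D_kF]=1/p-|L_k|/(1-p)$ and $1/p=o(\sqrt{n\lambda})$. Keeping only the singletons in the expansion,
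$$\mathbf EU^2\ge s_n^{-2}\,p(1-p)\sum_{k\in K}(\mathbf E[D_kF])^2\ge c'$$
for some $c'>0$ and all large $n$. Hence $\mathbf EV^2\le1-c'$.

By (1), $|K|\le\lambda/\varepsilon^2$. With probability $(1-p)^{|K|}\ge4^{-\kappa/\varepsilon^2}$, no unit of $K$ proposes, and $U$ is constant on that event. This constant is bounded because $\mathbf EU^2\le1$.

**Step 3.** Pass to a further subsequence along which this constant converges and $(U,V)$ converges in distribution to an independent pair $(U_\infty,V_\infty)$. Then $U_\infty$ has an atom, and $\mathbf EV_\infty^2\le1-c'$ by Fatou's lemma.

Suppose $W\xrightarrow{d}N(0,1)$. By Step 1, $U_\infty+V_\infty$ is standard normal. Cramér's decomposition theorem states that independent summands of a normal variable are each normal or constant. Thus $U_\infty$ is constant and $\operatorname{Var}(V_\infty)=1$, a contradiction. ∎

### A.4 Theorem 4

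Let $m=n/\lambda$ and $\delta=(1-2\alpha)/(2\pi\sqrt m)$. Draw $U_i$ independently from the density $f(u)=2\cos^2(\pi u)$ on $[-1/2,1/2]$. For $\mu\in\{0,\delta\}$, let $\mathbf P_\mu$ be the law under which $Y_i(1)=U_i+\mu$ and every other potential outcome equals one. These outcomes lie in $\mathcal Y$.

Given $\mathbf X$, the data reveal $Y_i(1)$ only for the set $O$ of units that are the sole treated member of their clique. Thus $|O|\le m\le n/2$, and
$$\theta_0=\frac1n\sum_{i\in O}Y_i(1)+\frac1n\sum_{i\notin O}U_i-1+\mu\Big(1-\frac{|O|}n\Big).$$

We have $\|\sqrt f(\cdot-\delta)-\sqrt f\|_2\le\delta\|(\sqrt f)'\|_2=\pi\delta$. Squared Hellinger distance is subadditive over products, so the two conditional laws of $(Y_i(1))_{i\in O}$ differ by at most $\pi\delta\sqrt m$ in total variation.

Coverage under $\mathbf P_\delta$ therefore implies that, under $\mathbf P_0$, the interval contains $\theta_0+\delta(1-|O|/n)$ with probability at least $1-\alpha-\pi\delta\sqrt m$. It also contains $\theta_0$ with probability at least $1-\alpha$. Its length is thus at least $\delta/2$ with probability at least $(1-2\alpha)/2$. ∎

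### A.5 Theorem 5

Let $\hat S^2=\sum_iZ_i^2$, which has mean $S_n^2$. The bounds on $\mathbf E[\hat\sigma^2]$ follow from Lemma B.1.

**Step 1.** We show that $\hat S^2$ concentrates. Note that $|Z_i|\le3a_i$ and $\mathbf P(Z_i\ne0)\le p_i$. Let $I=\{i:a_i\le S_n\}$. The sum $\sum_{i\in I}Z_i^2$ has the same form as $\sum_iZ_i$, with outcomes $2Y_i(1)^2/\rho_i$ and $-2Y_i(0)^2/\rho_i$ on $I$ and zero elsewhere. By Lemma B.1, its variance is at most
$$\tfrac74\sum_{i\in I}\mathbf EZ_i^4\le CS_n\sum_{i\in I}p_ia_i^3.$$
The rest of $\hat S^2$ is nonnegative with mean at most $9\sum_{i\notin I}p_ia_i^2$. By the Chebyshev and Markov inequalities, for $\delta\in(0,1]$,
$$\mathbf P\big(|\hat S^2-S_n^2|>\delta S_n^2\big)\le\frac C{\delta^2}\sum_ip_i\min\Big\{\frac{a_i^2}{S_n^2},\frac{a_i^3}{S_n^3}\Big\}.\tag{A.2}$$

**Step 2.** Take $\delta=\kappa/(1+\kappa)^2$. Outside the event in (A.2), $n^2\hat\sigma^2\ge(1+\kappa+\kappa^2)S_n^2\ge s_n^2$. Hence $\mathbf P(\hat\sigma<\sigma_n)\le C\kappa^{-2}\ell_n$, and Theorem 1 gives the coverage bound.

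**Step 3.** Under (2), the sum in (A.2) tends to zero, as follows by splitting it at $a_i=\varepsilon s_n$ and using (A.1). Thus $\hat\sigma^2/\mathbf E[\hat\sigma^2]\xrightarrow{p}1$. The remaining claims follow from Theorem 1 and the bounds on $\mathbf E[\hat\sigma^2]$. ∎

## Appendix B. Auxiliary Lemmas

### B.1 Moments

The first lemma is a weighted, two-sided form of the operator norm analysis of KPDH.

**Lemma B.1.** *Under Assumption 2, for any outcomes,*
$$|s_n^2-S_n^2|\le(\kappa+\kappa^2)S_n^2\quad\text{and}\quad\sum_ip_ia_i^2\le(1+\kappa)^2S_n^2.$$

*Proof.* We have $\mathbf EZ_i=\tau_i$, $\mathbf EZ_i^2=y_i^2/\rho_i$, and $|\tau_i|\le y_i$. If distinct units conflict, then $Z_iZ_j=0$. If they do not, then $\mathbf E[Z_iZ_j]=\tau_i\tau_j\omega_{ij}$ for $\omega_{ij}=\prod_{k\in B_i\cap B_j}(1-p_k)^{-1}$. Hence
$$s_n^2=S_n^2-\sum_{i,j}A_{ij}\tau_i\tau_j+\sum_{i,j:\,A_{ij}=0}\tau_i\tau_j(\omega_{ij}-1).$$

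By Assumption 2(a), the first sum is at most $\kappa\sum_i\tau_i^2/p_i\le\kappa S_n^2$ in absolute value. For the second,
$$0\le\omega_{ij}-1\le\omega_{ij}\sum_{k\in B_i\cap B_j}p_k\le\sqrt{\frac{p_ip_j}{\rho_i\rho_j}}\sum_kA_{ik}p_kA_{kj}=\frac{(\mathbf Q^2)_{ij}}{\sqrt{\rho_i\rho_j}}.$$
That sum is therefore at most $\kappa^2S_n^2$ in absolute value.

Finally, let $x_i=y_i/\sqrt{p_i}$. Then $\sqrt{p_i}\,a_i\le x_i+(\mathbf Qx)_i$ and $\|x\|\le S_n$. ∎

**Lemma B.2.** *Fix $\kappa$, and suppose Assumptions 2 and 3 hold, $\lambda=o(n)$, and $p_i=\kappa/(\lambda h_i)$ with $1\le h_i\le\log(e+d_i/\lambda)$. Then $s_n^2\asymp n\lambda$. Moreover, (2) holds if*
$$\frac1{n\lambda^2}\sum_i\frac{|L_i|^2}{h_i}\mathbf 1\{|L_i|>\varepsilon\sqrt{n\lambda}\}\to0\quad\text{for every }\varepsilon>0.\tag{B.1}$$

*Proof.* Since $\sum_id_i^2\le n\lambda^2$, we have $\sum_ih_i^b=O(n)$ for each fixed $b>0$. By Hölder's inequality, $\sum_ih_i^{1+\delta}y_i^{2+\delta}=O(n)$ whenever $0\le\delta<q-2$. Taking $\delta=0$ and using Assumption 3 and (A.1) gives $s_n^2\asymp n\lambda$.

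Fix $M>0$, and let $\tilde y_j=y_j\mathbf 1\{y_j>M\}$. Then
$$a_i\le y_i/p_i+M|L_i|+(\mathbf A\tilde y)_i.$$
Let $t=\varepsilon s_n/3$. The quantity $a_i^2\mathbf 1\{a_i>3t\}$ is at most nine times the sum of $x^2\mathbf 1\{x>t\}$ over the three summands $x$.

For a fixed $\delta\in(0,q-2)$, the first summand contributes at most
$$t^{-\delta}\sum_ip_i(y_i/p_i)^{2+\delta}=O\big(n\lambda(\lambda/t)^\delta\big)=o(n\lambda).$$
The second contributes $o(n\lambda)$ by (B.1). The third contributes at most
$$(\kappa/\lambda)\|\mathbf A\tilde y\|^2\le\kappa n\lambda\bar y^qM^{2-q}.$$
Let $n\to\infty$ and then $M\to\infty$. ∎

### B.2 Thinned Sums

In this subsection, $R_1,\dots,R_N$ are independent Bernoulli variables with means $\pi_k\in(0,1)$ and variances $v_k$. Let $D_kU=U|_{R_k=1}-U|_{R_k=0}$, and let $\mathbf E_k$ denote expectation given $R_1,\dots,R_k$.

We use the following elementary identities (see Privault, 2008). If $U$ does not depend on $R_k$, then
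$$\mathbf E[(R_k-\pi_k)UV]=v_k\mathbf E[U\,D_kV].\tag{B.2}$$
For any $U$, the martingale decomposition $U-\mathbf EU=\sum_k(R_k-\pi_k)\mathbf E_{k-1}[D_kU]$ then gives
$$\operatorname{Cov}(U,V)=\sum_kv_k\,\mathbf E\big[\mathbf E_{k-1}[D_kU]\,D_kV\big].\tag{B.3}$$

**Definition B.1.** A *thinned sum* is a finite sum
$$F=\sum_tc_tO_t\prod_{k\in E_t}(1-R_k),\qquad\sum_{k\in E_t}\pi_k\le1,$$
with real coefficients $c_t$. The elements of $E_t$ are the *blockers* of term $t$. Either $O_t=1$, or $O_t=R_o/\pi_o$ for an index $o$ exceeding every blocker, called the *owner*.

Let $w_{tk}$ equal $1/\pi_k$ if $k$ owns $t$, one if $k\in E_t$, and zero otherwise. The *influence* of $k$ in this representation is $b_k=\sum_t|c_t|w_{tk}$.

For $k\ne l$, put $b_{kl}=\sum_t|c_t|w_{tk}w_{tl}$, and put $b_{kk}=0$. Define
$$r_k^2=b_k^2+\sum_l\pi_lb_{kl}b_l.$$
Let $O_t^k$ equal one if $k$ owns $t$ and $O_t$ otherwise. Define
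$$H_l=\sum_t|c_t|w_{tl}O_t^l\qquad\text{and, for }k<l,\qquad H_{kl}=\sum_{t:\,k\in E_t}|c_t|w_{tl}O_t^l.$$

**Lemma B.3.** *For any thinned sum, the following hold.*

*(a) $|D_lF|\le H_l$ and $\mathbf EH_l=b_l$. For $k<l$, $|D_kD_lF|\le H_{kl}\le H_l$ and $\mathbf EH_{kl}=b_{kl}$. Both $H_l$ and $H_{kl}$ depend only on $R_{l+1},\dots,R_N$.*

*(b) $\sum_{k<l}\pi_kH_{kl}\le H_l$ and $\sum_k\pi_kb_{kl}\le2b_l$.*

*(c) $H_k=g_{k0}+\sum_{l>k}g_{kl}R_l$ for constants with $g_{k0}\ge0$ and $0\le g_{kl}\le b_{kl}\le b_l$. Moreover, $\mathbf EH_k^2\le r_k^2$.*

*(d) $\sum_k\pi_kr_k^3\le6\sum_k\pi_kb_k^3$.*

*Proof.* If a term involves both $k$ and $l>k$, then $k$ is a blocker. Parts (a) and (b) follow term by term, using $\sum_{k\in E_t}\pi_k\le1$ and $\sum_k\pi_kw_{tk}\le2$.

For (c), $g_{kl}$ is the sum of $|c_t|/\pi_l$ over terms with owner $l$ and blocker $k$. This gives the stated bounds, and $\operatorname{Var}(H_k)\le\sum_{l>k}\pi_lg_{kl}^2\le\sum_l\pi_lb_{kl}b_l$.

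For (d), let $u_k=r_k^2-b_k^2$, and discard indices with $b_k=0$, for which $u_k=0$. By Cauchy–Schwarz and (b), $u_k^2\le2b_k\sum_l\pi_lb_{kl}b_l^2$. Using (b) again,
$$\sum_k\pi_ku_k^2/b_k\le4\sum_l\pi_lb_l^3.$$
Since $u_k^{3/2}=(u_k^2/b_k)^{3/4}(b_k^3)^{1/4}$, Hölder's inequality gives $\sum_k\pi_ku_k^{3/2}\le3\sum_k\pi_kb_k^3$. Finally, $r_k^3\le\sqrt2\,(b_k^3+u_k^{3/2})$. ∎

**Lemma B.4.** *Let $F$ be a thinned sum with positive variance, and set $W=(F-\mathbf EF)/\operatorname{Var}(F)^{1/2}$. Then*
$$\Delta(F):=\sup_z|\mathbf P(W\le z)-\Phi(z)|\le C\gamma(F),\qquad\gamma(F):=\frac{\sum_k\pi_kb_k^3}{\operatorname{Var}(F)^{3/2}}.$$

*Proof.* Call a pair of nonnegative numbers $(\Lambda,\beta)$ *valid* if $\Delta\le\Lambda\gamma+\beta$ for all thinned sums with positive variance. The pair $(0,1)$ is valid. We show that validity of $(\Lambda,\beta)$ implies validity of $(C_1+\Lambda/2,\beta/2)$ for a universal $C_1$. Iterating proves the lemma with $C=2C_1$.

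Suppose then that $(\Lambda,\beta)$ is valid. Constants are terms with no influence, so by centering and scaling we may take $F=W$. Write $\gamma=\gamma(W)$ and $\Gamma=\sum_k\pi_kr_k^3\le6\gamma$.

**Step 1. Reduction to threshold functions.** Let $f$ be the bounded solution of Stein's equation
$$f'(w)-wf(w)=\mathbf 1\{w\le z\}-\Phi(z).$$
The function $wf(w)$ is continuous, increasing, and bounded by one in absolute value (Chen, Goldstein, and Shao, 2011, Lemma 2.3). Hence $f'(w)=c+\int\mathbf 1\{w>u\}\,\nu(du)$ for a signed measure $\nu$ of total variation at most 3. Integrating to recover $f$, and using $\mathbf EW=0$ and $\mathbf EW^2=1$,
$$\Delta(W)\le3\sup_u\big|\mathbf E[W(W-u)_+]-\mathbf P(W>u)\big|.\tag{B.4}$$

Fix $u$, and let $J=\mathbf 1\{W>u\}$ and $m_k=\mathbf E_{k-1}[D_kW]$. By Lemma B.3(a), $|m_k|\le b_k$, and $|D_km_l|\le b_{kl}$ for $k<l$. By (B.3), $T=\sum_kv_km_kD_kW$ has mean one.

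Since $J$ is an increasing function of $W$,
$$|D_k(W-u)_+-J\,D_kW|\le D_kW\,D_kJ.$$
Indeed, both sides vanish if $D_kJ=0$, and otherwise the right side equals $|D_kW|$. Applying (B.3) to $W$ and $(W-u)_+$ gives
$$\big|\mathbf E[W(W-u)_+]-\mathbf EJ\big|\le|\operatorname{Cov}(T,J)|+\sum_kv_kb_k\,\mathbf E[D_kW\,D_kJ].\tag{B.5}$$

Also $\operatorname{Cov}(T,J)=\sum_lv_l\mathbf E[\mu_lD_lJ]$ for $\mu_l=\mathbf E_{l-1}[D_lT]$. Conditioning the $k$th summand of $T$ on $R_1,\dots,R_{k-1}$ when $k>l$, we find
$$\mu_l=\sum_{k<l}v_km_kD_km_l+\sum_{k>l}v_k\mathbf E_{l-1}[D_l(m_k^2)].$$
Thus $|\mu_l|\le2\sum_k\pi_kb_kb_{kl}\le2r_l^2$. Both terms on the right of (B.5) are now sums over indices. We split them according to whether $r_k\le\eta$, for a number $\eta>0$ chosen below.

**Step 2. Small indices.** Let $I=\{k:r_k\le\eta\}$. By (B.2), these indices contribute $\mathbf E[JT_1]$ and $\mathbf E[JT_2]$ to the two sums, where
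$$T_1=\sum_{k\in I}(R_k-\pi_k)\mu_k,\qquad T_2=\sum_{k\in I}(R_k-\pi_k)b_kD_kW.$$
The summands of $T_1$ are martingale differences, so $\mathbf ET_1^2\le4\eta\Gamma$. Applying (B.2) twice to each cross term,
$$\mathbf ET_2^2=\sum_{k\in I}v_kb_k^2\,\mathbf E(D_kW)^2+2\sum_{k<l;\ k,l\in I}v_kv_lb_kb_l\,\mathbf E(D_kD_lW)^2.$$
By Lemma B.3, $\sum_{k<l}\pi_k(D_kD_lW)^2\le H_l^2$ and $\mathbf EH_l^2\le r_l^2$. Hence $\mathbf ET_2^2\le3\eta\Gamma$. The small indices contribute at most $4\sqrt{\eta\Gamma}$ to (B.5).

**Step 3. Crossing probabilities.** If $D_kJ\ne0$, then the event
$$\mathcal E_k=\big\{W|_{R_k=0}-H_k\le u<W|_{R_k=0}+H_k\big\}$$
occurs. We claim that for any $\delta\in(0,1/6]$ and $l>k$,
$$\mathbf P(\mathcal E_k)\le P_0+P_1r_k,\qquad\mathbf P(\mathcal E_k\mid R_l=1)\le P_0+P_1(r_k+r_l),\tag{B.6}$$
where $P_0=512\Lambda\gamma+2\beta$ and $P_1=64\Lambda\delta^2+2C_0+1/\delta$ for a universal $C_0$.

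We prove the second inequality. The first has the same proof with every reference to $l$ deleted. Let $x=r_k+r_l$. If $x>\delta$, the bound exceeds one, so assume $x\le\delta$. Let $G^\pm$ be obtained from $W\pm H_k$ by setting $R_k=0$ and $R_l=1$. Since $G^-\le G^+$,
$$\mathbf P(\mathcal E_k\mid R_l=1)=\mathbf P(G^-\le u)-\mathbf P(G^+\le u).\tag{B.7}$$

Both $G^\pm$ are thinned sums, and the three operations affect the influences as follows.

- Adding $\pm H_k$ raises the influence of $j>k$ by $g_{kj}\le b_j$.
- Setting $R_k=0$ raises no influence.
- Setting $R_l=1$ deletes the terms blocked by $l$. It turns each term owned by $l$ into an ownerless term with coefficient $c_t/\pi_l$, which raises the influence of $j<l$ by at most $g_{jl}$.

By Lemma B.3(b) and (c), $\sum_{j<l}\pi_jg_{jl}^3\le b_l^3$. The numerator of $\gamma(G^\pm)$ is therefore at most $4(8\gamma+b_l^3)$.

Next, $|G^\pm-W|\le H_l+2(H_k+b_l)$, so $\|G^\pm-W\|_2\le3x\le1/2$. The mean and standard deviation of $G^\pm$ are thus within $3x$ of 0 and 1. It follows that $\gamma(G^\pm)\le256\gamma+32\delta^2x$. It also follows that the normal law with the same mean and variance as $G^\pm$ is within $C_0x$ of $\Phi$ in Kolmogorov distance. By validity of $(\Lambda,\beta)$,
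$$|\mathbf P(G^\pm\le u)-\Phi(u)|\le256\Lambda\gamma+32\Lambda\delta^2x+\beta+C_0x.$$
Together with (B.7), this proves (B.6).

**Step 4. Large indices.** We have $\sum_{k\notin I}\pi_kr_k^2\le\Gamma/\eta$. By (B.6), these indices contribute at most
$$2\sum_{k\notin I}\pi_kr_k^2\,\mathbf P(\mathcal E_k)\le2P_0\Gamma/\eta+2P_1\Gamma$$
to the covariance in (B.5). For the other sum, Lemma B.3(c) and (B.6) give
$$\mathbf E[D_kW\,D_kJ]\le\mathbf E[H_k\mathbf 1_{\mathcal E_k}]\le b_k(P_0+P_1r_k)+P_1\sum_l\pi_lb_{kl}r_l.$$
Multiply by $\pi_kb_k$, sum over $k\notin I$, and use $\sum_k\pi_kb_kb_{kl}\le r_l^2$. The result is at most $P_0\Gamma/\eta+2P_1\Gamma$.

**Step 5. Contraction.** Take $\eta=K\Gamma$. By (B.4), (B.5), and Steps 2 and 4,
$$\Delta(W)\le72\sqrt K\,\gamma+9P_0/K+72P_1\gamma.$$
The coefficient of $\Lambda\gamma$ on the right is $4608(1/K+\delta^2)$, and that of $\beta$ is $18/K$. Both are below $1/2$ for $K=20000$ and $\delta=1/150$. What remains is a universal multiple $C_1\gamma$, as required. ∎

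**Lemma B.5.** *Let $F$ be a thinned sum, let $x>0$, and set $K=\{k:b_k>x\}$. Then $F'=\mathbf E[F\mid R_k,\,k\notin K]$ is a thinned sum with influences at most $b_k\mathbf 1\{k\notin K\}$, and*
$$\mathbf E(F-F')^2\le5\sum_{k\in K}\pi_kb_k^2.$$

*Proof.* Averaging over an owner replaces $O_t$ by one. Averaging over a blocker $k$ removes it and multiplies $c_t$ by $1-\pi_k$. This proves the first claim.

By the Efron–Stein inequality, applied conditionally on the variables outside $K$, and Lemma B.3(c),
$$\mathbf E(F-F')^2\le\sum_{k\in K}\pi_k\mathbf EH_k^2\le\sum_{k\in K}\pi_kb_k^2+\sum_{k\in K}\sum_l\pi_k\pi_lb_{kl}b_l.$$
For $l\notin K$, use $b_l\le b_k$ and sum over $l$ first. For $l\in K$, sum over $k$ first. By Lemma B.3(b), each part is at most $2\sum_{k\in K}\pi_kb_k^2$. ∎
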